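\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{claim}{Claim}
\theoremstyle{definition}
\newtheorem{definition}{Definition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Oh}{\mathcal{O}}
\newcommand{\mst}{\mathsf{mst}}
\newcommand{\dist}{\mathsf{dist}}
\newcommand{\TSP}{\textsc{TSP}}

\title{Exact algorithms for the traveling salesman problem\\ on few geodesics or curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A subset of a metric space is a \emph{geodesic} if it is isometric to a subset of the real line. We prove that the traveling salesman problem can be solved exactly in time $n^{\Oh(k\log k)}$ in every $n$-point metric space that is a union of $k$ geodesics. Distances between different geodesics are restricted only by the triangle inequality, and the algorithm does not need to know the geodesics.

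In normed spaces of fixed dimension, the same algorithm runs in time $n^{\Oh(\lambda)}$ whenever the cities in every ball of radius $r$ have a spanning tree of length at most $\lambda r$. This gives time $n^{\Oh(k)}$ for cities on $k$ arbitrary convex curves in the plane, or on a plane algebraic curve of degree $k$.

On the negative side, the problem on $k$ geodesics is $\mathsf{W}[1]$-hard, and an algorithm with exponent $o(k)$ would give one for $k$-\textsc{Clique}. If distortion $1+\epsilon$ is allowed, then the problem is $\mathsf{NP}$-hard already for a single geodesic.
\end{abstract}

\section{Introduction}

An instance of the \textsc{Traveling Salesman Problem} (\TSP) is a metric space $X$ on $n\geq 3$ points, called cities. The goal is to find a shortest \emph{tour}, that is, a shortest cycle that visits every city once. The problem is $\mathsf{NP}$-hard even in the Euclidean plane~\cite{Papadimitriou}. There it can be solved in time $n^{\Oh(\sqrt n)}$~\cite{HCL}, and in fact in time $2^{\Oh(\sqrt n)}$~\cite{BBKK}.

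On a line, \TSP{} is trivial. A recurring question in the study of its tractable cases~\cite{Survey} is whether it remains polynomial when the cities lie on a bounded number of lines or similar one-dimensional objects. We answer this question for geodesics in arbitrary metric spaces, and for broad classes of curves in arbitrary position.

\paragraph*{Lines and curves.}
Cutler~\cite{Cutler} gave a polynomial-time algorithm for cities on three parallel lines in the plane. Rote~\cite{Rote} achieved time $\Oh(n^k)$ for any fixed number $k$ of parallel lines, and also treated almost parallel segments. Later algorithms allow cities on the boundary of the convex hull together with one segment~\cite{DDR}, or several almost parallel segments~\cite{DW}, inside it. Crossings proved more difficult: a quadratic algorithm for two perpendicular lines was found by \c{C}ela, Deineko, and Woeginger~\cite{CDW} three decades after Cutler's work. Rubinstein, Thomas, and Wormald~\cite{RTW} gave a polynomial-time algorithm for cities on a fixed set of smooth curves of finite length. In their result the curves are chosen in advance, and the running time depends on them.

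\paragraph*{Geodesics.}
All these results use Euclidean geometry, but collinearity makes sense in any metric. Call a subset of a metric space a \emph{geodesic} if it is isometric to a subset of $\R$. Examples include points on a line in a normed or hyperbolic space, on a shortest path among obstacles, or on a shortest path in an edge-weighted graph.

Dumas et al.~\cite{DFPT} proved that an \emph{unweighted} graph covered by $k$ shortest paths has pathwidth bounded in terms of $k$; polynomial bounds appear in~\cite{Baste,Chen}. Hence \TSP{} is easy on the vertex set of such a graph. This reasoning fails for general metrics. Already for points on two parallel lines, any weighted graph on the cities that represents their distances must contain all edges between the two lines. To our knowledge, no polynomial-time algorithm was known for metric spaces covered by a bounded number of geodesics.

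\paragraph*{Packedness.}
Following Driemel, Har-Peled, and Wenk~\cite{DHW}, a curve in $\R^d$ is \emph{$c$-packed} if its length inside any ball of radius $r$ is at most $cr$. Segments are $2$-packed and planar convex curves are $2\pi$-packed. Every compact regular $C^1$ arc is $c$-packed for some $c$. Conditions of this kind force small separators: $c$-packed geometric graphs in fixed dimension have treewidth $\Oh(c)$~\cite{Deryckere}, and unweighted graphs with at most $cr$ vertices in every ball of radius $r\geq 1$ have treewidth $\Oh(c^2)$~\cite{Campbell}. We will use a metric version of this principle for a graph that the algorithm never sees, namely the union of a minimum spanning tree and an optimal tour.

\paragraph*{Our contribution.}
Our algorithms are deterministic and access the input only by adding and comparing distances. For rational distances this costs a polynomial factor in the input size. For Euclidean instances we assume, as usual for exact algorithms, that sums of distances can be compared. The main result is the following.

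\begin{theorem}\label{thm:geodesics}
Given an integer $k\geq 2$ and an $n$-point metric space that is a union of $k$ geodesics, one can find an optimal tour in time $n^{\Oh(k\log k)}$. The geodesics need not be given.
\end{theorem}

In normed spaces a much weaker assumption suffices. We write $|xy|$ for the distance between $x$ and $y$, and $\mst(Y)$ for the length of a minimum spanning tree of $Y\subseteq X$. For $z\in X$ and $r>0$ let $B(z,r)=\{x\in X: |zx|\leq r\}$, and put
\[
\lambda(X)=\max_{z\in X,\ r>0}\ \frac{\mst(B(z,r))}{r}.
\]

\begin{theorem}\label{thm:normed}
Fix $d\geq 1$. Given a set $X$ of $n$ points in a $d$-dimensional normed space, one can find an optimal tour in time $n^{\Oh(\lambda(X))}$.
\end{theorem}

\begin{corollary}\label{cor:curves}
Euclidean \TSP{} can be solved
\begin{enumerate}
\item[(a)] in time $n^{\Oh(ck)}$ if the cities lie on $k$ curves in $\R^d$, each $c$-packed, where $d$ is fixed; and
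\item[(b)] in time $n^{\Oh(k)}$ if the cities lie in the zero set of a nonzero polynomial of degree $k$ on $\R^2$.
\end{enumerate}
Neither the curves nor the numbers $c$ and $k$ need to be given.
\end{corollary}

Thus $k$ lines, circles, or convex curves in the plane can be handled in time $n^{\Oh(k)}$, however they cross or touch. Up to a constant factor in the exponent, this covers all the cases above that involve lines, segments, and the convex hull. Any $n$ points in the plane lie on an algebraic curve of degree at most $\sqrt{2n}$, so part~(b) interpolates between polynomial time and the general bound $n^{\Oh(\sqrt n)}$.

We next show that the exponent in Theorem~\ref{thm:geodesics} should be expected to grow with $k$.

\begin{theorem}\label{thm:w1}
Each of the following problems reduces in polynomial time to the decision version of \TSP{} in a metric space supplied with a partition into $k$ geodesics:
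\begin{enumerate}
\item[(a)] deciding whether a graph has a clique of size $t$, with $k=\Oh(t)$;
\item[(b)] binary constraint satisfaction with $m\geq 2$ variables and a constraint graph of maximum degree at most three, with $k=\Oh(m/\log m)$.
\end{enumerate}
\end{theorem}

By (a), the problem is $\mathsf{W}[1]$-hard with parameter $k$, and it has no algorithm with running time $f(k)\cdot n^{o(k)}$ unless $k$-\textsc{Clique} has one. A factor of $\log k$ remains between the two exponents, and we do not close this gap. Part~(b) shows what removing it from Theorem~\ref{thm:geodesics} would entail: all the constraint satisfaction instances in (b) with domain size $N$ could be solved in time $2^{\Oh(m)}N^{\Oh(m/\log m)}$. This would beat treewidth-based dynamic programming on expanders by a full logarithmic factor in the exponent; see Marx~\cite{Marx}.

Finally, in general metrics the geodesics have to be exact.

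\begin{theorem}\label{thm:distorted}
For every fixed $\epsilon>0$, \TSP{} is $\mathsf{NP}$-hard on metric spaces that embed into $\R$ with distortion at most $1+\epsilon$, with distances given in binary.
\end{theorem}

\paragraph*{Organization.}
Section~\ref{sec:alg} contains the proofs of Theorems~\ref{thm:geodesics} and~\ref{thm:normed} and of Corollary~\ref{cor:curves}. Theorems~\ref{thm:w1} and~\ref{thm:distorted} are proved in Sections~\ref{sec:w1} and~\ref{sec:distorted}.

\section{Algorithms}\label{sec:alg}

All our algorithmic results depend on just three properties of the metric. For $z\in X$ and $r>0$, call a set $U\subseteq X$ \emph{$(z,r)$-scattered} if $|zb|>4r$ for all $b\in U$, and
\[
|bb'|\geq \max(|zb|,|zb'|)-r\qquad\text{for all distinct } b,b'\in U.
\]
Informally, the points of $U$ are far from $z$ and lie in different directions from it. Their distances from $z$ may be of entirely different magnitudes.

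\begin{definition}
A finite metric space $X$ is \emph{$(\lambda,\sigma,D)$-thin} if for all $z\in X$ and $r>0$:
\begin{enumerate}
\item[(T1)] $\mst(B(z,r))\leq \lambda r$;
\item[(T2)] every $(z,r)$-scattered set has at most $\sigma$ points; and
\item[(T3)] every subset of $B(z,r)$ with pairwise distances greater than $r/4$ has at most $D$ points.
\end{enumerate}
\end{definition}

\begin{theorem}\label{thm:thin}
Given positive integers $\lambda,\sigma,D$ and a $(\lambda,\sigma,D)$-thin metric space on $n$ points, one can find an optimal tour in time $n^{\Oh((\lambda+\sigma)(1+\ln D))}$.
\end{theorem}

We first derive the results of the introduction from Theorem~\ref{thm:thin}, and then prove it.

\subsection{Geodesics, normed spaces, and curves}

\begin{lemma}\label{lem:geo}
A finite metric space that is a union of $k$ geodesics is $(3k,3k,8k)$-thin.
\end{lemma}
\begin{proof}
Fix $z$ and $r$. The points of one geodesic that belong to $B(z,r)$, taken in their natural order, form a path. Its length equals the distance between its ends, which is at most $2r$. Joining each such path to $z$ costs at most $r$, which gives (T1). Such a path cannot contain nine points with pairwise distances greater than $r/4$, which gives (T3).

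For (T2), suppose a $(z,r)$-scattered set has four points $b_1,b_2,b_3,b_4$ in this order on one geodesic. Then
\[
|zb_1|+|zb_4|\geq |b_1b_4|=|b_1b_2|+|b_2b_3|+|b_3b_4|\geq |zb_1|+|zb_2|+|zb_4|-3r.
\]
Hence $|zb_2|\leq 3r$, a contradiction.
\end{proof}

\begin{lemma}\label{lem:norm}
A finite subset $X$ of a $d$-dimensional normed space is $(\lambda(X),4^d,9^d)$-thin.
\end{lemma}
\begin{proof}
Property (T1) holds by definition. For (T3), the balls of radius $r/8$ around the points in question are disjoint and lie in a ball of radius $9r/8$, so we may compare volumes.

For (T2), assume $z=0$. Let $b,b'$ be distinct points of a $(z,r)$-scattered set with $\|b\|\leq\|b'\|$, and put $u=b/\|b\|$ and $u'=b'/\|b'\|$. Going from $b'$ to $b$ through the point $\|b\|u'$ gives
\[
\|b'\|-r\leq \|b'-b\|\leq \|b'\|-\|b\|+\|b\|\cdot\|u'-u\|.
\]
Thus $\|u'-u\|\geq 1-r/\|b\|>3/4$. Comparing volumes again, there are at most $(11/3)^d\leq 4^d$ unit vectors with pairwise distances greater than $3/4$.
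\end{proof}

Theorem~\ref{thm:geodesics} follows from Lemma~\ref{lem:geo} and Theorem~\ref{thm:thin}. For Theorem~\ref{thm:normed}, note that $\lambda(X)\geq 1$, and that the maximum defining it is attained with $r=|zx|$ for some city $x$. So $\lceil\lambda(X)\rceil$ can be found by computing at most $n^2$ minimum spanning trees, after which Lemma~\ref{lem:norm} and Theorem~\ref{thm:thin} apply.

\begin{proof}[Proof of Corollary~\ref{cor:curves}]
Fix $z\in X$ and $r>0$, and let $Y=B(z,r)$. By Theorem~\ref{thm:normed}, it suffices to bound $\mst(Y)/r$.

For (a), consider one of the curves. Take its maximal subcurves inside the open Euclidean ball of radius $2r$ around $z$, and keep those that contain a point of $Y$. Their total length is at most $2cr$. Unless the whole curve is inside this ball, each of them has length at least $r$. So there are at most $2c+1$ of them. Connect the points of $Y$ in order along each subcurve, and join one of these points to $z$. Doing this for all curves shows that $\mst(Y)\leq k(4c+1)r$.

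For (b), let $Z$ be the zero set and let $Q$ be a closed square of side $2r$ centered at $z$. The set $Z\cap Q$ is a finite union of points and arcs. All but finitely many lines meet $Z$ in at most $k$ points. By the Cauchy--Crofton formula, the length of $Z\cap Q$ is therefore at most $k/2$ times the perimeter of $Q$, that is, at most $4kr$. Moreover, $Z$ has at most $k(2k-1)$ connected components~\cite{Milnor}.

Add to $Z\cap Q$ the grid that divides $Q$ into $k^2$ equal squares, including the boundary of $Q$. The grid has length $4(k+1)r\leq 8kr$. A component of $Z\cap Q$ that misses the grid is a component of $Z$, and we join it to the grid by a segment of length at most $r/k$. The result is a connected network of length at most $14kr$ that contains $Y$. Traversing it twice and taking shortcuts gives $\mst(Y)\leq 28kr$.
\end{proof}

\subsection{Optimal tours are packed}

For the rest of this section, $X$ is a $(\lambda,\sigma,D)$-thin space, $T$ is a minimum spanning tree of $X$, and $C$ is an optimal tour. We put
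\[
G=T\cup C\qquad\text{and}\qquad c=12\lambda+3\sigma.
\]
The next lemma says that $G$ is $c$-packed in a discrete sense. Its proof combines two familiar exchanges: patching, as in~\cite{Arora}, and the exchange of two edges behind the packing property of Euclidean tours, as in~\cite{BBKK}.

\begin{lemma}\label{lem:packed}
For all $z\in X$ and $r>0$, we have
\[
\sum_{\substack{xy\in E(G)\\ \{x,y\}\cap B(z,r)\neq\emptyset}}\min(|xy|,r)\leq cr.
\]
In particular, $G$ has maximum degree at most $c$.
\end{lemma}
\begin{proof}
Let $Y=B(z,4r)$ and let $T_Y$ be a minimum spanning tree of $Y$. By (T1), its length is at most $4\lambda r$. We first bound the total length of the edges with both ends in $Y$.

Deleting these edges from $T$ and adding $T_Y$ leaves a connected graph on $X$. So the deleted edges have total length at most $4\lambda r$.

Do the same to $C$. We obtain a connected multigraph on $X$ in which every vertex of odd degree belongs to $Y$. Pair up these vertices and add the symmetric difference of the paths in $T_Y$ that join the pairs. The multigraph becomes Eulerian and can be shortcut to a tour. In total we have added at most two copies of each edge of $T_Y$. Since $C$ is optimal, the edges deleted from it have total length at most $8\lambda r$. Hence the edges of $G$ inside $Y$ contribute at most $12\lambda r$ to the sum.

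Every other edge in the sum has the form $ab$ with $|za|\leq r$ and $|zb|>4r$. Call it \emph{long}, and call $b$ its \emph{far end}. It remains to show that there are at most $3\sigma$ long edges.

Let $ab$ and $a'b'$ be distinct long edges of $T$, with far ends $b$ and $b'$. By minimality of $T$, any two points in different components of $T-ab$ are at distance at least $|ab|>3r$. As $|aa'|\leq 2r$, the point $a'$ is in the component of $a$, and so is its neighbor $b'$. Therefore $b'\neq b$ and $|bb'|\geq |ab|\geq |zb|-r$. By symmetry, $|bb'|\geq |zb'|-r$. So the far ends are distinct and form a $(z,r)$-scattered set, and $T$ has at most $\sigma$ long edges.

Now orient $C$, and let $a\to b$ and $a'\to b'$ be distinct long edges directed towards their far ends. Their four endpoints are distinct, and replacing these edges by $aa'$ and $bb'$ gives another tour. Thus
\[
|bb'|\geq |ab|+|a'b'|-|aa'|\geq |zb|+|zb'|-4r>\max(|zb|,|zb'|).
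\]
The far ends again form a scattered set, so there are at most $\sigma$ such edges. Reversing the orientation bounds the number of the remaining long edges of $C$ by $\sigma$.

For the degree bound, take $r$ smaller than every distance between distinct cities.
\end{proof}

\subsection{Small cuts}

Put
\[
s=\lceil 4c(1+\ln D)\rceil\qquad\text{and}\qquad w=3s.
\]
We obtain balanced cuts in $G$ from the random partition of C\u{a}linescu, Karloff, and Rabani~\cite{CKR}, applied at a single well-chosen scale.

\begin{lemma}\label{lem:cut}
Assign nonnegative weights with positive sum $\mu$ to the points of $X$, so that no point has weight greater than $\mu/2$. Then $X$ can be partitioned into two sets, each of weight at most $2\mu/3$, with at most $s$ edges of $G$ between them.
\end{lemma}
\begin{proof}
Let $r$ be the smallest radius for which some ball $B(z,r)$ has weight greater than $\mu/2$. The assumption on the weights gives $r>0$. Choose a maximal set $P\subseteq B(z,r)$ with pairwise distances greater than $r/4$. Then $|P|\leq D$, and every point of $B(z,r)$ is within distance $r/4$ of $P$.

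Pick $\rho\in[r/4,3r/4]$ and an ordering of $P$, uniformly and independently. Assign each $x\in X$ to the first $p\in P$ with $|px|\leq\rho$, if there is one. This partitions $X$ into one part for each $p\in P$ and one part of unassigned points. The part of $p$ lies in a ball of radius smaller than $r$, and the unassigned points lie outside $B(z,r)$. So every part has weight at most $\mu/2$.

Fix an edge $xy$ of $G$. Number the points of $P$ as $p_1,p_2,\ldots$ so that $\delta_j=\min(|p_jx|,|p_jy|)$ is nondecreasing in $j$. Suppose $x$ and $y$ are in different parts, and let $p_j$ be the first point in the random ordering with $\delta_j\leq\rho$. Exactly one of $x,y$ is within distance $\rho$ of $p_j$, so $\delta_j\leq\rho<\delta_j+|xy|$. Also, $p_j$ precedes all of $p_1,\ldots,p_{j-1}$. For fixed $j$ these two events are independent. Hence the probability that $xy$ joins different parts is at most
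\[
\sum_{j=1}^{|P|}\frac1j\cdot\min\left(1,\frac{2|xy|}{r}\right)\leq \frac{2(1+\ln D)}{r}\cdot\min(|xy|,2r).
\]
An edge joining different parts has an assigned endpoint, which lies in $B(z,2r)$. By Lemma~\ref{lem:packed} with radius $2r$, the expected number of such edges is at most $4c(1+\ln D)\leq s$. Fix an outcome with at most $s$ of them.

If some part has weight at least $\mu/3$, take it as one side of the required partition. Otherwise, collect parts until their total weight first reaches $\mu/3$. In both cases the chosen side has weight between $\mu/3$ and $2\mu/3$.
\end{proof}

For $S\subseteq X$, let $\partial S$ be the set of edges of $G$ with exactly one end in $S$. Call $S$ \emph{good} if it is nonempty and $|\partial S|\leq w$. Note that $X$ is good. We now use the standard method of turning balanced separators into a decomposition; see~\cite[Chapter~7]{Book}.

\begin{lemma}\label{lem:split}
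Every good set $S$ with $|S|\geq 2$ can be partitioned into two good sets.
\end{lemma}
\begin{proof}
All degrees in $G$ are at most $c\leq s$. So if $|\partial S|\leq 2s$, we may split off any single point.

Otherwise, give each $x\in S$ a weight equal to the number of edges of $\partial S$ incident to it, and give weight zero to all other points. The total weight is $|\partial S|>2s$, and each point has weight at most $s$. Let $X_1,X_2$ be the partition from Lemma~\ref{lem:cut}, and let $S_i=S\cap X_i$. Both sets $S_i$ have positive weight, so they are nonempty. Every edge of $\partial S_i$ either belongs to $\partial S$ or joins $X_1$ to $X_2$. Thus $|\partial S_i|\leq \frac23 w+s=w$.
\end{proof}

\subsection{Dynamic programming}

Good sets depend on the unknown tour $C$. However, each of them is cut out by few edges of $T$, and $T$ can be computed.

\begin{proof}[Proof of Theorem~\ref{thm:thin}]
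Compute $T$ and $w$. Call a nonempty set $S\subseteq X$ \emph{admissible} if at most $w$ edges of $T$ have exactly one end in $S$. Since $T$ is connected, these edges determine $S$ up to complement. So there are $n^{\Oh(w)}$ admissible sets, and they can be listed in time $n^{\Oh(w)}$. Every good set is admissible.

A \emph{cover} of $S$ is a family of at most $w$ vertex-disjoint directed paths whose vertex sets together form $S$. One-vertex paths are allowed. The \emph{signature} of a cover is the set of pairs (first vertex, last vertex) of its paths.

The algorithm processes the admissible sets in order of increasing size, and stores at most one cover for each set and signature. For a singleton it stores the one-vertex path. For a larger set $S$, it tries
\begin{itemize}
\item every partition of $S$ into admissible sets $S_1,S_2$;
\item every stored cover of $S_1$ and every stored cover of $S_2$; and
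\item every set of at most $w$ arcs between $S_1$ and $S_2$, in either direction.
\end{itemize}
It checks whether the union of the two covers and the arcs is a cover of $S$, and keeps a shortest cover found for each signature. Finally, it closes each stored one-path cover of $X$ into a tour, and returns a shortest of these tours. All this takes time $n^{\Oh(w)}$, which is the required bound.

For correctness, orient $C$ and delete one arc to get a directed path $\Pi$. If $S$ is good, then the induced subgraph $\Pi[S]$ is a cover of $S$. Indeed, this is clear for $S=X$, and otherwise each of its paths is incident to its own edge of $\partial S$. We show by induction on $|S|$ that for every good $S$, the algorithm stores a cover with the signature of $\Pi[S]$ and no greater length.

This holds for singletons. For larger $S$, take the partition into good sets $S_1,S_2$ from Lemma~\ref{lem:split}. The arcs of $\Pi$ between $S_1$ and $S_2$ belong to $\partial S_1$, so there are at most $w$ of them. Each leads from the last vertex of a path in one of the covers $\Pi[S_i]$ to the first vertex of a path in the other. Replace $\Pi[S_1]$ and $\Pi[S_2]$ by the stored covers with the same signatures. The same arcs then produce a cover of $S$ with the signature of $\Pi[S]$ and no greater length, and the algorithm examines this cover.

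Taking $S=X$ shows that the returned tour is no longer than $C$.
\end{proof}

\section{$\mathsf{W}[1]$-hardness of \TSP{} on $k$ geodesics}\label{sec:w1}

Both parts of Theorem~\ref{thm:w1} come from one reduction. An instance of \emph{binary constraint satisfaction} (CSP) consists of a multigraph $H$, possibly with loops, a domain $\{0,\ldots,N-1\}$, and for each edge a list of allowed pairs of values for its ends. It is \emph{satisfiable} if the vertices can be assigned values so that every edge receives an allowed pair. The number of geodesics in our reduction is governed by the following structure on $H$.

\begin{definition}
A \emph{layout} of $H$ consists of a metric space $Z$, an isometric embedding $\pi_v\colon[0,1]\to Z$ for every $v\in V(H)$, and a partition of $V(H)$ into \emph{chains}, such that:
\begin{enumerate}
\item[(L1)] if $u$ and $v$ are adjacent, then all distances between the images of $\pi_u$ and $\pi_v$ are at most~$3$;
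\item[(L2)] if $u\neq v$ belong to the same chain, then all distances between these images are at least~$9$; and
\item[(L3)] for every chain, the union of the images belonging to its vertices is a geodesic.
\end{enumerate}
We require that distances between images of rational numbers be rational and computable in polynomial time.
\end{definition}

\begin{lemma}\label{lem:reduction}
Suppose we are given a binary CSP instance on a connected $4$-regular multigraph $H$, and a layout of $H$ with $q$ chains. In polynomial time we can construct a metric space $X$, a partition of $X$ into at most $144q$ geodesics, and a number $W$, such that the instance is satisfiable if and only if $X$ has a tour of length at most $W$.
\end{lemma}

We first deduce the theorem by constructing suitable layouts.

\begin{proof}[Proof of Theorem~\ref{thm:w1}]
For (a), let $F$ be the input graph and assume $t\geq 3$. We use the usual grid encoding of \textsc{Clique}; see~\cite[Chapter~14]{Book}. There is a variable $(i,j)$ for all $i,j\in\{0,\ldots,t-1\}$. Its value is a pair of vertices of $F$, which must be equal if $i=j$ and adjacent otherwise. With indices modulo $t$, the variables $(i,j)$ and $(i,j+1)$ must agree on the first vertex, and $(i,j)$ and $(i+1,j)$ must agree on the second. The conditions on single variables are included in these binary constraints. The instance is satisfiable exactly when $F$ has a clique of size $t$, and $H$ is a toroidal grid.

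Let $Z$ be the plane with the maximum norm. Put $\varphi(i)=\min(i,t-i)$ and
\[
\pi_{(i,j)}(\xi)=(\varphi(i)+\xi,\ \varphi(j)).
\]
Two vertices share a chain if they agree on $j$, on $\varphi(i)\bmod 10$, and on whether $i\leq t/2$. The values of $\varphi$ at cyclically consecutive indices differ by at most one, so (L1) holds. The segments of one chain lie on a horizontal line and their left ends are at least $10$ apart, so (L2) and (L3) hold. There are at most $20t$ chains, and Lemma~\ref{lem:reduction} applies.

For (b), we first add constraints that allow all pairs, so as to make $H$ connected and $4$-regular. This is possible because in every component the sum of $4-\deg(v)$ is positive and even. We can therefore link the components in a path and then pair up the remaining edge ends arbitrarily.

Let $g=\lfloor(\log_6 m)/40\rfloor$. If $g=0$, then $m$ is bounded and we let every vertex form its own chain. Otherwise, we build chains one at a time, adding edges by the greedy rule of Erd\H{o}s and Sachs~\cite{ES}. These edges serve only to define $Z$. Start a chain at any unused vertex. While it has fewer than $g$ vertices, append an unused vertex that is more than $20g$ steps from its last vertex in the current graph, and add an edge between the two. All degrees stay at most six. So if no such vertex exists, then at most $6^{20g+1}\leq 6\sqrt m$ vertices are unused. In that case we make each of them a chain and stop. The number of chains is at most $m/g+1+6\sqrt m=\Oh(m/\log m)$.

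Give length $1$ to the edges of $H$ and length $10$ to the added edges. Every cycle containing an added edge has more than $20g$ edges, as can be seen by considering its most recently added edge. It follows that each chain is a shortest path. Indeed, a shorter path with the same ends would have fewer than $10g$ edges and would miss some edge of the chain. The symmetric difference of the two paths would then contain a cycle through that edge with fewer than $11g$ edges.

Extend every chain by a new pendant edge of length $10$ at its last vertex; it remains a shortest path. Let $Z$ be the resulting graph with the shortest-path metric, where edges are viewed as intervals. Let $\pi_v$ traverse the first unit of the edge that follows $v$ on its extended chain. Conditions (L1)--(L3) hold, and Lemma~\ref{lem:reduction} completes the proof.
\end{proof}

The rest of the section proves Lemma~\ref{lem:reduction}. We encode the instance in a directed graph, and then turn that graph into a metric.

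\subsection{Gadgets}

Our gadgets are cycles, and they record a value by the position of a gap in their traversal. Kowalska and Pilipczuk~\cite{KP} record choices in a similar way, by gaps in a line of points covered by segments under a tight length budget.

Let $m=|V(H)|$. Fix an Euler tour of $H$ and orient the $2m$ edges along it. The Euler tour passes through each vertex $v$ twice. Denote the incoming and outgoing edges of these passes by $e_1(v),f_1(v)$ and by $e_2(v),f_2(v)$.

For an edge $e$, write its allowed pairs as $(x_j,y_j)$ for $0\leq j<N_e$, with the value of the tail first. An empty list makes the instance trivially unsatisfiable, so by repeating a pair we may assume $N_e\geq 2$. We also assume $N\geq 2$. The directed graph $\vec K$ is built as follows.

\paragraph*{Vertex gadgets.}
The gadget of $v$ has vertices $p_x,a_x,b_x,q_x$ for each value $x$, and arcs
\[
p_x\to a_x,\qquad a_x\to b_x,\qquad b_x\to a_x,\qquad b_x\to q_x,\qquad q_x\to p_{x+1},
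\]
with indices modulo $N$. For each value $x$, we give these vertices second names:
\[
\mathsf{in}(e_1(v),x)=q_x,\quad \mathsf{out}(f_1(v),x)=p_x,\quad
\mathsf{in}(e_2(v),x)=b_x,\quad \mathsf{out}(f_2(v),x)=a_x.
\]

\paragraph*{Edge gadgets.}
The gadget of $e$ is a directed cycle $u_0\to u_1\to\cdots\to u_{N_e-1}\to u_0$. For each $j$, with indices modulo $N_e$, we add the \emph{external} arcs
\[
\mathsf{out}(e,x_j)\to u_j\qquad\text{and}\qquad u_{j-1}\to\mathsf{in}(e,y_j).
\]

\begin{lemma}\label{lem:gadgets}
The CSP instance is satisfiable if and only if $\vec K$ has a Hamiltonian cycle that enters every edge gadget exactly once.
\end{lemma}
\begin{proof}
Take a satisfying assignment. If $e$ receives the pair $(x_j,y_j)$, cover its gadget by the path from $u_j$ around to $u_{j-1}$. If $v$ has value $x$, cover its gadget by two paths. The first leads from $q_x$ to $p_x$ through all vertices with indices other than $x$. The second is $b_x\to a_x$. For $i\in\{1,2\}$, the $i$th path leads from $\mathsf{in}(e_i(v),x)$ to $\mathsf{out}(f_i(v),x)$. External arcs therefore join all these paths into one cycle, in the order of the Euler tour.

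Conversely, take a Hamiltonian cycle as in the statement. Suppose it enters the gadget of $e$ at $u_j$. Then it does not use $u_{j-1}\to u_j$, so it leaves the gadget at $u_{j-1}$. Hence there is an allowed pair $(x_e,y_e)$ such that the only external arcs used at this gadget come from $\mathsf{out}(e,x_e)$ and go to $\mathsf{in}(e,y_e)$.

Fix $v$ and let $x=y_{e_1(v)}$. The cycle reaches $q_x$ by an external arc, so it does not use $b_x\to q_x$. Thus it uses $b_x\to a_x$. It follows that it does not use $p_x\to a_x$. Nor does it use $a_x\to b_x$, which would close a cycle of length two. So the cycle leaves $p_x$, leaves $a_x$, and reaches $b_x$ by external arcs. This means that
\[
x_{f_1(v)}=x_{f_2(v)}=y_{e_2(v)}=x.
\]
Assign the value $x$ to $v$. Then every edge $e$ receives the allowed pair $(x_e,y_e)$.
\end{proof}

\subsection{Construction of the metric}

We pass to an undirected graph $K$ by Karp's transformation~\cite{Karp}. Each vertex $a$ of $\vec K$ becomes a path $a^-a^0a^+$, and each arc $a\to b$ becomes an edge $a^+b^-$. As the vertices $a^0$ have degree two, Hamiltonian cycles of $K$ correspond to those of $\vec K$.

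Let $X=V(K)$. The points arising from one gadget form a \emph{cluster}. Each vertex $v$ of $H$ \emph{owns} three clusters: those of $v$, $f_1(v)$, and $f_2(v)$. We say that they have \emph{types} $0$, $1$, and $2$, respectively.

Each point $a\in X$ gets a \emph{height} $h(a)$. Points arising from $p_x,a_x,b_x,q_x$ have height $\min(x,N-x)$, and points arising from $u_j$ in the gadget of $e$ have height $\min(j,N_e-j)$. Within a cluster, the heights of adjacent points differ by at most one, and at most $24$ points have the same height. Let $L\geq 1$ be the largest height.

For distinct $a,b\in X$, let $\kappa(a,b)=0$ if they are in the same cluster. Let $\kappa(a,b)=1$ if their clusters belong to a vertex of $H$ and an incident edge, and let $\kappa(a,b)=2$ otherwise. Define $\dist_0(a,a)=0$ and
\[
\dist_0(a,b)=3L\cdot\kappa(a,b)+
\begin{cases}1&\text{if } ab\in E(K),\\ 2&\text{otherwise.}\end{cases}
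\]
Any symmetric assignment of the values $1$ and $2$ to pairs of distinct objects satisfies the triangle inequality. Applying this to clusters and to points shows that $\dist_0$ is a metric.

Next, if $a$ lies in a cluster owned by $v$, put $\pi(a)=\pi_v(h(a)/L)\in Z$. Let $\dist_1(a,b)$ be $L$ times the distance between $\pi(a)$ and $\pi(b)$ in $Z$. This is a pseudometric, and within a cluster it equals $|h(a)-h(b)|$. The metric on $X$ and the budget are
\[
|ab|=\max(\dist_0(a,b),\dist_1(a,b))\qquad\text{and}\qquad W=|X|+12mL.
\]

\subsection{Correctness}

The maximum lets the two distances play separate roles: $\dist_1$ provides the geodesics, while $\dist_0$ determines the short tours.

\begin{claim}\label{cl:cover}
The space $X$ can be partitioned into at most $144q$ geodesics.
\end{claim}
\begin{proof}
In each cluster, number the points of each height with distinct numbers from $\{1,\ldots,24\}$. Put two points in the same class if they agree on their number, the parity of their height, the type of their cluster, and the chain of its owner. There are at most $24\cdot2\cdot3\cdot q=144q$ classes.

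Let $a\neq b$ belong to one class. If they are in the same cluster, then $\dist_1(a,b)\geq 2\geq\dist_0(a,b)$. Otherwise, their clusters have distinct owners on the same chain, and (L2) gives
\[
\dist_1(a,b)\geq 9L\geq 6L+2\geq\dist_0(a,b).
\]
So the metric equals $\dist_1$ on every class. By (L3), every class is a geodesic.
\end{proof}

\begin{claim}\label{cl:budget}
The space $X$ has a tour of length at most $W$ if and only if $\vec K$ has a Hamiltonian cycle that enters every edge gadget exactly once.
\end{claim}
\begin{proof}
If $a$ and $b$ are in different clusters, then $\kappa(a,b)$ is at least the number of edge clusters among these two. Every tour crosses the boundary of each of the $2m$ edge clusters at least twice. Hence the sum of $\kappa$ along any tour is at least $4m$, and its length is at least $12mL+|X|=W$. Equality requires that all its edges belong to $K$ and that it cross the boundary of each edge cluster exactly twice. This gives the required cycle in $\vec K$.

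Conversely, every edge $ab$ of $K$ satisfies $|ab|=\dist_0(a,b)$. Indeed, within a cluster we have $\dist_1(a,b)\leq 1=\dist_0(a,b)$. If $ab$ joins two clusters, then their owners are equal or adjacent, so $\dist_1(a,b)\leq 3L<\dist_0(a,b)$ by (L1). A Hamiltonian cycle as in the statement thus yields a tour with $4m$ edges of length $3L+1$ and $|X|-4m$ edges of length $1$. Its total length is $W$.
\end{proof}

The construction takes polynomial time. Lemma~\ref{lem:gadgets} together with Claims~\ref{cl:cover} and~\ref{cl:budget} therefore proves Lemma~\ref{lem:reduction}.

\section{Hardness of \TSP{} on a distorted geodesic}\label{sec:distorted}

Our last proof uses the classical observation that adding a constant to all distances from one city changes every tour by the same amount.

\begin{proof}[Proof of Theorem~\ref{thm:distorted}]
We reduce from \textsc{Hamiltonian Cycle}~\cite{Karp}. Let $F$ be a graph on $\{1,\ldots,n\}$, and fix an integer $Q\geq 1+3/\epsilon$. For $i\neq j$, define
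\[
|ij|=Q^i+Q^j+\begin{cases}0&\text{if } ij\in E(F),\\ 1&\text{otherwise.}\end{cases}
\]
These numbers have $\Oh(n)$ bits. They form a metric, because for distinct $i,j,\ell$ we have $|i\ell|+|\ell j|\geq Q^i+Q^j+2Q^\ell\geq |ij|$. For $i<j$,
\[
1\leq\frac{|ij|}{Q^j-Q^i}\leq\frac{Q^j+2Q^{j-1}}{Q^j-Q^{j-1}}=\frac{Q+2}{Q-1}\leq 1+\epsilon.
\]
So $i\mapsto Q^i$ is an embedding into $\R$ with distortion at most $1+\epsilon$. The length of a tour is $2\sum_i Q^i$ plus the number of its edges outside $F$. Hence a tour of length $2\sum_i Q^i$ exists exactly when $F$ is Hamiltonian.
\end{proof}

\end{document}
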